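\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title[Sobolev embeddings for Markov generators]{Sobolev Embeddings for
Markov Generators: A Universal Reduction Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(e^{-\tau L}\) be a positive semigroup which contracts \(L^1\) and
\(L^\infty\). We show that one function \(\theta\), the time needed to
escape from a prescribed volume, governs the Sobolev embeddings of \(L\)
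of every real order. If \(X\) and \(Y\) are rearrangement-invariant
spaces, the upper Boyd index of \(X\) is less than one and the lower Boyd
index of \(Y\) is positive, then
\[
L^{-s}:X\to Y\quad\Longleftrightarrow\quad
\|\theta^sf^*\|_Y\lesssim\|f\|_X .
\]
This holds for each individual generator, without symmetry, locality,
doubling, curvature or heat kernel assumptions. For symmetric \(L\), the
function \(\theta\) is computed from the capacities of condensers.

Without the conditions on the indices, \(\theta\) no longer decides the
embedding. For arbitrary \(X\) and \(Y\) we find the exact
one-dimensional condition under which the embedding holds for all
generators with a given profile. Oscillation classes and their optimal
Banach exteriors appear as a special case. We give applications to the
Lorentz scale, arbitrary Euclidean domains, logarithmic Sobolev
inequalities and infinite groups.
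\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let \((\Omega,\mu)\) be a \(\sigma\)-finite measure space, and let
\(T_\tau=e^{-\tau L}\) be a semigroup of positive operators which
contracts \(L^1(\mu)\) and \(L^\infty(\mu)\).\footnote{Precise
definitions and conventions are given in Section~\ref{sec:background}.}
Given \(s>0\) and rearrangement-invariant (r.i.) spaces \(X\) and \(Y\),
we understand the Sobolev inequality \(\|u\|_Y\leq C\|L^su\|_X\) as the
boundedness of the potential
\begin{equation}
\label{eq:sobolev}
L^{-s}=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}T_\tau\,d\tau:
\ X\longrightarrow Y .
\end{equation}
This setting contains Dirichlet and Neumann Laplacians on arbitrary
domains and manifolds, the Ornstein--Uhlenbeck operator, Laplacians on
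graphs and fractals, symmetric jump operators, and many non-symmetric
hypoelliptic operators.

The theory of optimal Sobolev embeddings aims to replace such
inequalities by inequalities on an interval, in which the geometry
survives only through a profile. One form of this reduction is the
oscillation estimate\footnote{We write \(A\lesssim B\) for \(A\leq CB\)
with \(C\) independent of the functions and variables involved, and
\(A\simeq B\) for a two-sided estimate. A subscript lists everything on
which \(C\) depends.}
\begin{equation}
\label{eq:intro-osc}
u^{**}(t)-u^*(t)\lesssim\varphi(t)\,|\nabla u|^{**}(t),
\end{equation}
which comes from an isoperimetric inequality; see \cite{MM}, and
\cite{BDS} for the origin of the left-hand side. Mart\'{\i}n
\cite{Martin} has recently determined, for admissible \(\varphi\), the
least Banach target that can be extracted from such an estimate. That
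result takes the profile as given. It does not say whether the profile
captures the embeddings that actually hold on the underlying space.

We are led to two questions.

\medskip

\noindent\emph{Is there a single function, attached to a given \(L\),
which decides whether \eqref{eq:sobolev} holds, for all orders at once?}

\smallskip

\noindent\emph{What exactly does such a function yield in the limiting
cases, where \(X\) is close to \(L^1\) or \(Y\) is close to
\(L^\infty\)?}

\medskip

Both questions have a long history. For gradients of integer order on
Lipschitz domains, the reduction to a Hardy operator is due to Kerman and
Pick \cite{KP}. Cianchi, Pick and Slav\'{\i}kov\'a \cite{CPS} proved
that, on a general domain, a Hardy inequality built from the
isoperimetric function is sufficient; see also \cite{Kubicek}. As they
point out, the converse fails on some domains, already at order one.
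Conditions which are necessary as well as sufficient on every domain come
from Maz'ya's theory of capacities \cite{Mazya}. For the Laplacian they
settle the case \(s=1/2\), \(X=L^2\), \(Y=L^q\) of \eqref{eq:sobolev},
and they give sufficient conditions for \(s=1\); see \cite{ACMM}.

For general symmetric semigroups, Varopoulos \cite{Varopoulos,VSC}
treated power profiles, and Bakry and Meyer \cite{BM} the logarithmic
profile. General profiles have been studied mainly through Nash and
Faber--Krahn inequalities, which are inequalities in \(L^2\); see
\cite{Grigoryan,Coulhon,BeM}. Further Lebesgue space bounds appear in
\cite{GT} for certain non-symmetric semigroups, and in \cite{QR} under a
spectral gap or hypercontractivity. The closest precedent for the second
question is the theorem of Cianchi, Musil and Pick \cite{CMP}, which
characterizes all pairs \((X,Y)\) for the Ornstein--Uhlenbeck operator
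modulo constants and \(s=1\). It rests on Gaussian isoperimetry and on
Talenti's method \cite{Talenti}.

We answer the two questions for every \(L\) and every \(s>0\). The
function which does this is the \emph{escape profile} \(\theta\). Roughly
speaking, \(\theta(t)\) is the least \(\tau\) such that, whatever the
sets \(A\) and \(B\) of measure \(t\), a particle started uniformly in
\(A\) spends on average at most one third of the time \([0,\tau]\) in
\(B\).

Our first main result, Theorem~\ref{thm:individual}, says that if
\(\overline\alpha_X<1\) and \(\underline\alpha_Y>0\), then
\begin{equation}
\label{eq:intro-main}
\|L^{-s}\|_{X\to Y}\simeq_{s,X,Y}
\sup_{\|f\|_X\leq1}\|\theta^sf^*\|_Y .
\end{equation}
The constants do not depend on \(L\) or on \(\Omega\), and \(\theta\) is
not assumed to be monotone or regular in any way. When \(L\) is
symmetric, \(\theta(t)\) can be replaced by \(t/\capa(t)\), where
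\(\capa(t)\) is the least energy of a cutoff between sets of measures
\(t\) and \(2t\). Thus the capacities which Maz'ya's theory uses for
\(s=1/2\) and \(X=L^2\) decide all non-limiting embeddings of all orders.
In particular, these embeddings do not change when the Dirichlet form is
replaced by a comparable one.

Neither condition on the indices can be removed
(Proposition~\ref{prop:sharp}). For limiting spaces the right problem is
therefore to describe the embeddings shared by all generators with a
given profile. Put
\[
H_sf(t)=s\int_t^{\mu(\Omega)}
\Bigl(\int_t^r\theta(\rho)\frac{d\rho}\rho\Bigr)^{s-1}
f(r)\theta(r)\,\frac{dr}r .
\]
We prove the rearrangement inequality
\begin{equation}
\label{eq:intro-sharp}
\int_\Omega g\,L^{-s}f\,d\mu\lesssim_s
\int_0^{\mu(\Omega)}\Bigl(g^*H_sf^*+f^*H_sg^*
+\theta^s(f^{**}-f^*)(g^{**}-g^*)\Bigr)dt .
\end{equation}
Moreover, for each profile there is one generator which reverses
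\eqref{eq:intro-sharp} for all orders. This gives our second main result,
Theorem~\ref{thm:class}, a reduction principle with no restriction on
\(X\), \(Y\) or \(s\), and no regularity of the profile. For admissible
\(\varphi\) and \(s\leq1\), the condition \(\theta^s\lesssim\varphi\)
turns out to be equivalent to the analogue of \eqref{eq:intro-osc} for
\(L^s\), and the Banach exterior of \cite{Martin} is the best target
common to these generators.

Throughout, smoothness is measured by powers of \(L\). On an irregular
domain \(\|\nabla u\|_X\) need not be comparable to \(\|L^{1/2}u\|_X\)
unless \(X=L^2\), and we make no claim about gradient norms.

The method uses neither perimeters nor a coarea formula. Running the
semigroup for a time \(\theta(t)\) replaces the volume \(t\) by \(t/2\)
or \(2t\), with weights \(1/3\) and \(2/3\). Iteration produces a biased
random walk on the dyadic volumes, and \(L^{-s}\) is controlled by the
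\(s\)-th moment of a last exit time of this walk. The idea of following a
random volume is taken from the evolving sets of Morris and Peres
\cite{MP} and the duality of Diaconis and Fill \cite{DF}. Evolving sets
move at fixed time steps, by an amount measured by isoperimetry. Here the
amount is fixed and the time step depends on the volume. For Markov
chains, related bounds in terms of spectral profiles and exit times can
be found in \cite{GMT,Hermon}.

Section~\ref{sec:background} defines the escape profile and relates it to
capacity. Section~\ref{sec:walk} proves \eqref{eq:intro-sharp}, and
Section~\ref{sec:reduction} the two reduction principles.
Section~\ref{sec:oscillation} deals with oscillation classes, and
Section~\ref{sec:applications} contains the applications.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and setup}
\label{sec:background}
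%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The measure \(\mu\) may have atoms. We normalize it so that
\(m=\mu(\Omega)\) is \(1\) or \(\infty\). Functions are real valued, and
\(\langle f,g\rangle=\int fg\,d\mu\). The decreasing rearrangement
\(f^*\) is regarded as a function on \((0,\infty)\), and
\[
f^{**}=\cP f^*,\qquad \cP f(t)=\frac1t\int_0^tf(r)\,dr .
\]
For \(t>0\), let \(\chi_t=\chi_{(0,t)}\) and
\[
\cK_t=\Bigl\{h:\Omega\to[0,1]\ :\ \int h\,d\mu\leq t\Bigr\}.
\]
On every \(\sigma\)-finite space,
\begin{equation}
\label{eq:bathtub}
tf^{**}(t)=\sup_{h\in\cK_t}\langle|f|,h\rangle .
\end{equation}

An r.i. space is a rearrangement-invariant Banach function space on
\((0,m)\) in the sense of \cite{BS}, so it has the Fatou property. For a
function \(F\) on \(\Omega\) we put \(\|F\|_X=\|F^*\|_X\). We denote by
\(X'\) the associate space, by \(\phi_X\) the fundamental function, and
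by \(\underline\alpha_X\leq\overline\alpha_X\) the Boyd indices, which
equal \(1/p\) for \(L^p\). Let \(\cD\) be the cone of nonnegative,
nonincreasing, bounded functions on \((0,m)\) with bounded support.

We use the following facts from \cite[Chapters~2 and~3]{BS}. If
\(f^{**}\leq g^{**}\), then \(\|f\|_X\leq\|g\|_X\). Dilations are bounded
on \(X\), with bounds independent of \(X\). One has
\[
\|f\|_X=\sup\Bigl\{\int_0^mf^*g:\ g\in\cD,\ \|g\|_{X'}\leq1\Bigr\}.
\]
Finally, \(\cP\) is bounded on \(X\) if and only if
\(\overline\alpha_X<1\), and on \(X'\) if and only if
\(\underline\alpha_X>0\).

We call \(L\) a \emph{Markov generator} if \(T_\tau=e^{-\tau L}\) is a
strongly continuous semigroup of positive operators on \(L^2(\mu)\) which
are contractive for the norms of \(L^1\) and \(L^\infty\). Loss of mass
is allowed, so \(\mathrm{Id}+L\) is a Markov generator together with
\(L\). Both \(T_\tau\) and its adjoint \(T_\tau'\) preserve each
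\(\cK_t\). For measurable \(F\geq0\), the potential \(L^{-s}F\), with
values in \([0,\infty]\), is defined from \eqref{eq:sobolev} by monotone
convergence. It is extended by linearity to those \(F\) for which
\(L^{-s}|F|\) is finite a.e. Set
\[
M_\tau=\frac1\tau\int_0^\tau T_r\,dr,\qquad M_0=\mathrm{Id}.
\]

Let \(I=\{k\in\mathbb Z:2^k\leq m\}\) and \(J_k=[2^{k-1},2^k)\). A
\emph{profile} is a sequence \(w=(w_k)_{k\in\mathbb Z}\) in
\([0,\infty]\) which vanishes outside \(I\). We identify it with the
function equal to \(w_k\) on \(J_k\). We write \(w\preccurlyeq\widetilde
w\) if there are \(C\) and \(n\) such that
\[
w_k\leq C\sum_{|j-k|\leq n}\widetilde w_j,\qquad k\in\mathbb Z,
\]
and \(w\asymp\widetilde w\) if this holds in both directions.

\begin{definition}
\label{def:profile}
The \emph{escape profile} \(\theta\) of \(L\) is given, for \(k\in I\),
by
\[
\theta_k=\inf\Bigl\{\tau\geq0:\ \langle M_\tau h,g\rangle\leq\tfrac13\,2^k
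\ \text{ for all }h,g\in\cK_{2^k}\Bigr\},
\]
where \(\inf\emptyset=\infty\).
\end{definition}

By strong continuity, a finite infimum is attained.

\subsection{The escape profile and capacity}

Let \((\cE,\mathcal F)\) be a symmetric Dirichlet form on \(L^2(\mu)\),
not necessarily regular or local; see \cite{FOT}. Put
\[
\capa(t)=\inf\bigl\{\cE(v):\ v\in\mathcal F,\ 0\leq v\leq1,\
\mu\{v=1\}\geq t,\ \mu\{v>0\}\leq2t\bigr\},
\]
and define the \emph{capacitary profile} by
\(\gamma_k=2^k/\capa(2^k)\).

\begin{proposition}
\label{prop:capacity}
If \(L\) is the generator of \(\cE\), then \(\theta\asymp\gamma\), with
absolute constants. The estimate \(\theta\preccurlyeq\gamma\) holds for
every Markov generator whose domain lies in \(\mathcal F\) and which
satisfies \(\cE(u)\leq\langle Lu,u\rangle\) there.
\end{proposition}

\begin{proof}
Let \(0\leq u\in\mathcal F\) and \(d_j=u^*(2^j)-u^*(2^{j+1})\). If
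\(d_j>0\), then
\begin{equation}
\label{eq:slice}
v_j=\min\bigl\{1,\,(u-u^*(2^{j+1}))_+/d_j\bigr\}
\end{equation}
competes in the definition of \(\capa(2^j)\), and
\(\cE(v_j)\leq\cE(u)/d_j^2\). Hence
\(d_j^2\leq2^{-j}\gamma_j\cE(u)\) whenever \(\gamma_j<\infty\).

Let \(t=2^k\), \(h\in\cK_t\), \(\tau>0\) and \(u=M_\tau h\). Then
\(u\in\cK_t\), so \(u^*(8t)\leq1/8\), and
\[
\cE(u)\leq\langle Lu,u\rangle=\tau^{-1}\langle h-T_\tau h,u\rangle
\leq t/\tau .
\]
If \(\tau>48^2\sum_{j=k-3}^{k+2}\gamma_j\), the Cauchy--Schwarz
inequality gives
\[
u^*(t/8)-u^*(8t)=\sum_{j=k-3}^{k+2}d_j
\leq\Bigl(\frac{16}\tau\sum_{j=k-3}^{k+2}\gamma_j\Bigr)^{1/2}
\leq\frac1{12}.
\]
Then \(u^{**}(t)\leq\frac18+u^*(t/8)\leq\frac13\). By
\eqref{eq:bathtub}, \(\theta_k\leq\tau\). Thus
\(\theta\preccurlyeq\gamma\).

Now let \(L\) be the generator of \(\cE\), and let \(v\) compete for
\(\capa(2^k)\). Then \(v\in\cK_{2^{k+1}}\), and by the spectral theorem
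\[
\langle M_\tau v,v\rangle\geq\|v\|_2^2-\tau\cE(v)>\tfrac13\,2^{k+1}
\qquad\text{if }\ 3\tau\cE(v)<2^k .
\]
Hence \(\gamma_k\leq3\theta_{k+1}\) if \(k+1\in I\). If \(m=1\) and
\(k=0\), then \(v\in\cK_1\), and the same inequality gives
\(\gamma_0\leq3\theta_0\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A random walk on the volumes and the rearrangement inequality}
\label{sec:walk}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following elementary inequality takes the place of symmetrization.

\begin{lemma}
\label{lem:step}
Let \(k\in\mathbb Z\), \(t=2^k\), \(\theta_k<\infty\) and
\(h\in\cK_t\). Let \(u\) be \(M_{\theta_k}'h\), or
\(T_\sigma M_{\theta_k}h\) with \(\sigma\geq0\). Then, for every
\(\psi\geq0\),
\begin{equation}
\label{eq:step}
\frac1t\langle u,\psi\rangle\leq
\frac13\,\psi^{**}(t/2)+\frac23\,\psi^{**}(2t).
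\end{equation}
\end{lemma}

\begin{proof}
We have \(u\in\cK_t\). If \(k\notin I\), the right-hand side equals
\(\|\psi\|_1/t\), and there is nothing to prove. If \(k\in I\), then
\(u^{**}(t)\leq1/3\) by \eqref{eq:bathtub} and
Definition~\ref{def:profile}. Therefore
\[
\int_0^ru^*\leq\min\Bigl\{r,\ \frac{t+r}3,\ t\Bigr\}
=\int_0^r\Bigl(\frac23\chi_{t/2}+\frac13\chi_{2t}\Bigr),\qquad r>0 .
\]
The Hardy--Littlewood inequality and Hardy's lemma give \eqref{eq:step}.
\end{proof}

Let \((Z_n)_{n\geq0}\) be the random walk on \(\mathbb Z\) with steps
\(-1\) and \(+1\), of probabilities \(1/3\) and \(2/3\). A subscript in
\(\PP_k\) or \(\EE_k\) indicates its starting point. The walk tends to
\(+\infty\), and it returns to its starting point with probability
\(2/3\). Moreover,
\[
\rho(k,l):=\min\{1,2^{l-k}\}
=\PP_k(Z_n=l\text{ for some }n)=\PP_k(Z_n\leq l\text{ for some }n).
\]
Given a finite profile \(w\), we let the walk wait for a time \(w_j\) at
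each visit to \(j\). The elapsed time is
\[
S_n=\sum_{i<n}w_{Z_i}.
\]
For fixed \(l\), let \(\zeta\) be the least \(n\geq0\) such that
\(Z_i>l\) for all \(i\geq n\). Given \(Z_0,\dots,Z_n\), the event
\(\{\zeta>n\}\) has probability \(\rho(Z_n,l)\). Hence
\begin{equation}
\label{eq:last-exit}
\EE_kS_\zeta^s=\EE_k\sum_{n\geq0}(S_{n+1}^s-S_n^s)\,\rho(Z_n,l).
\end{equation}
This moment can be computed up to constants. With \(a=\min\{k,l\}\) and
\(b=\max\{k,l\}\), set
\[
D_w(k,l)=\sum_{j\leq a}2^j\Bigl(\sum_{i=j}^bw_i\Bigr)^s
+\sum_{j>b}2^{a+b-j}w_j^s .
\]
We shall use twice the following consequence of \(\sum n^{-2}<2\):
\begin{equation}
\label{eq:power-sum}
\Bigl(\sum_{n\geq1}x_n\Bigr)^s\leq\Bigl(2\sup_{n\geq1}n^2x_n\Bigr)^s
\leq2^s\sum_{n\geq1}n^{2s}x_n^s,\qquad x_n\geq0 .
\end{equation}

\begin{lemma}
\label{lem:moment}
For every finite profile \(w\) and all \(k,l\in\mathbb Z\),
\[
2^k\,\EE_kS_\zeta^s\simeq_sD_w(k,l).
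\]
\end{lemma}

\begin{proof}
Let \(N_j\) be the number of \(n<\zeta\) with \(Z_n=j\), so that
\(S_\zeta=\sum_jw_jN_j\). The strong Markov property at the \(n\)-th
visit to \(j\) gives
\[
\PP_k(N_j\geq n)=\rho(k,j)\,(2/3)^{n-1}\rho(j,l),\qquad n\geq1 .
\]
Write \(\PP\) and \(\EE\) for the law conditioned on \(\{\zeta>0\}\), an
event of probability \(2^{a-k}\). Then
\(2^k\EE_kS_\zeta^s=2^a\EE S_\zeta^s\), and
\[
\PP(N_j\geq n)=\pi_j\,(2/3)^{n-1},\qquad
\pi_j=\min\{1,\,2^{j-a},\,2^{b-j}\}.
\]
The set \(\{j:N_j>0\}\) is a finite interval \([z_-,z_+]\) of integers,
which contains \([a,b]\) almost surely. Consequently,
\[
\PP(z_-=j)=\pi_j/2\quad(j\leq a),\qquad
\PP(z_+=j)=\pi_j/2\quad(j\geq b).
\]
The lower estimate follows from \(S_\zeta\geq\sum_{i=z_-}^bw_i\) and
\(S_\zeta\geq w_{z_+}\).

For the upper estimate, split \(\sum w_jN_j\) into the parts
\(\Sigma_-\), \(\Sigma_0\), \(\Sigma_+\) where \(j<a\), \(a\leq j\leq b\)
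and \(j>b\). Minkowski's inequality in \(L^{\max\{1,s\}}(\PP)\) gives
\[
\EE\Sigma_0^s\lesssim_s\Bigl(\sum_{j=a}^bw_j\Bigr)^s .
\]
Apply \eqref{eq:power-sum} to \(\Sigma_+\), numbering its terms downwards
from \(z_+\), and then the Cauchy--Schwarz inequality. We obtain
\[
\EE\Sigma_+^s\leq2^s\sum_{j>b}w_j^s\bigl(\EE N_j^{2s}\bigr)^{1/2}
\Bigl(\sum_{i\geq j}(1+i-j)^{4s}\,\frac{\pi_i}2\Bigr)^{1/2}
\lesssim_s\sum_{j>b}\pi_jw_j^s .
\]
Numbering upwards from \(z_-\), we get in the same way
\(\EE\Sigma_-^s\lesssim_s\sum_{j<a}\pi_jw_j^s\). After multiplication by
\(2^a\), each of the three bounds is at most \(D_w(k,l)\).
\end{proof}

We now pass to continuous variables. For a finite profile \(w\), let
\[
W(t,r)=\int_t^rw(x)\,\frac{dx}x\quad(t<r),\qquad W(t,r)=0\quad(t\geq r).
\]
For \(f,g\in\cD\), extended by zero to \((0,\infty)\), define
\begin{gather*}
H_{s,w}f(t)=\int_t^\infty f(r)\,d_r\bigl[W(t,r)^s\bigr],\\
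B_w(f,g)=\int_0^\infty\Bigl(g\,H_{s,w}f+f\,H_{s,w}g
+w^s(f^{**}-f)(g^{**}-g)\Bigr)dt .
\end{gather*}
The form \(B_w\) is symmetric and is linear in each variable on \(\cD\).
Since \(H_{s,w}\chi_y=W(\cdot,y)^s\), the function \(H_{s,w}f\) is
nonincreasing. From now on, \(N=1\) if \(s\leq1\), and
\(N=\lceil2s\rceil+1\) if \(s>1\).

\begin{lemma}
\label{lem:forms}
Let \(w\) and \(\widetilde w\) be finite profiles, and let
\(f,g\in\cD\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(2^k\leq x\leq2^{k+1}\) and \(2^l\leq y\leq2^{l+1}\), then
\(B_w(\chi_x,\chi_y)\simeq_sD_w(k,l)\).
\item If \(w\preccurlyeq\widetilde w\), then
\(B_w(f,g)\lesssim B_{\widetilde w}(f,g)\).
\item \(B_w(f,g)\lesssim_s\int_0^mw^s\,\cP^Nf\,\cP^Ng\,dt\).
\end{enumerate}
In \textup{(i)}, the formula defining \(B_w\) is used for all
\(x,y>0\).
\end{lemma}

\begin{proof}
(i) By symmetry we may assume that \(k\leq l\) and \(x\leq y\). Since
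\(\chi_x^{**}(t)-\chi_x(t)\) equals \(x/t\) for \(t>x\) and vanishes for
\(t<x\),
\[
B_w(\chi_x,\chi_y)\simeq\Phi(x,y):=
\int_0^xW(t,y)^s\,dt+xy\int_y^\infty w(t)^s\,\frac{dt}{t^2}.
\]
For \(t\in J_j\), \(j\leq l\), we have
\(W(t,2^l)=w_j\log(2^j/t)+\log2\sum_{j<i\leq l}w_i\). Integrating over
each \(J_j\) shows that \(\Phi(2^k,2^l)\simeq_sD_w(k,l)\).

Put \(e=2^kw_{l+1}^s\). The function \(W(\cdot,2^l)\) is nonincreasing,
and \(0\leq W(t,y)-W(t,2^l)\leq w_{l+1}\). Therefore
\[
\Phi(x,y)+e\simeq_s\Phi(2^k,2^l)+e .
\]
Finally, \(e\lesssim_s\Phi(x,y)\) for all the \(x,y\) under
consideration, including \(x=2^k\), \(y=2^l\). This follows from the
second term of \(\Phi\) if \(y\leq\frac32\,2^l\), and from the first term
otherwise.

(ii) Part (i), at the point \((2^{k+1},2^{l+1})\), gives
\(D_{\widetilde w}(k+1,l+1)\simeq_sD_{\widetilde w}(k,l)\). Replacing
\(\widetilde w_j\) by \(\widetilde w_{j+n}\) turns
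\(D_{\widetilde w}(k,l)\) into \(2^{-n}D_{\widetilde w}(k+n,l+n)\). It
follows that \(D_w\lesssim D_{\widetilde w}\). Now use (i) and the layer
cake formula.

(iii) Let \(\omega(n)=1\) for \(n\leq0\), and
\(\omega(n)=2^{-n}(1+n)^{N-1}\) for \(n>0\). Since
\[
\cP^N\chi_x(t)=\frac xt\sum_{n<N}\frac{\log^n(t/x)}{n!},\qquad t\geq x,
\]
we have \(\cP^N\chi_{2^k}\simeq_s\omega(i-k)\) on \(J_i\). Let
\(k\leq l\). By subadditivity if \(s\leq1\), and by
\eqref{eq:power-sum} if \(s>1\),
\[
\sum_{j\leq k}2^j\Bigl(\sum_{i=j}^lw_i\Bigr)^s
\lesssim_s\sum_{i\leq l}w_i^s\sum_{j\leq\min\{i,k\}}2^j(1+i-j)^{N-1}
\lesssim_s\sum_{i\leq l}2^iw_i^s\,\omega(i-k).
\]
For \(i>l\), we have \(2^{k+l-i}\leq2^i\omega(i-k)\omega(i-l)\). Thus
\[
D_w(k,l)\lesssim_s\int_0^mw^s\,\cP^N\chi_{2^k}\,\cP^N\chi_{2^l}\,dt .
\]
Since \(\cP^N\chi_x\) increases with \(x\), part (i) and the layer cake
formula finish the proof.
\end{proof}

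\begin{theorem}[The rearrangement inequality]
\label{thm:rearrangement}
Let \(L\) be a Markov generator with finite escape profile \(\theta\),
and let \(s>0\). If \(F\geq0\), \(F^*\in\cD\) and \(g\in\cD\), then
\[
\int_0^m(L^{-s}F)^*g\,dt\lesssim_sB_\theta(F^*,g).
\]
\end{theorem}

\begin{proof}
By the layer cake formula and \eqref{eq:bathtub}, it suffices to prove
that \(\langle L^{-s}h,G\rangle\lesssim_sB_\theta(\chi_x,\chi_y)\) for
\(h\in\cK_x\) and \(G\in\cK_y\). As \(\cK_{2t}\subset2\cK_t\),
Lemmas~\ref{lem:moment} and~\ref{lem:forms}(i), with \(w=\theta\), reduce
this to
\begin{equation}
\label{eq:two-set}
\langle L^{-s}h,G\rangle\lesssim_s2^k\,\EE_kS_\zeta^s,
\qquad h\in\cK_{2^k},\quad G\in\cK_{2^l}.
\end{equation}

Fix \(l\), \(G\) and \(R>0\). For \(\tau>0\) and \(\sigma\geq0\), put
\[
\kappa_0(\tau)=\tau^{s-1}\chi_{(0,R)}(\tau),\qquad
\kappa_\sigma(\tau)=\sup_{\sigma\leq r\leq2\sigma}\kappa_0(r+\tau),\qquad
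U_\sigma=\int_0^\infty\kappa_\sigma(\tau)T_\tau\,d\tau,
\]
and
\[
V(\sigma,k)=2^{-k}\sup_{h\in\cK_{2^k}}\langle U_\sigma h,G\rangle
=(U_\sigma'G)^{**}(2^k).
\]
For \(h\in\cK_{2^k}\) we have
\(\langle T_\tau h,G\rangle\leq\min\{2^k,2^l\}=2^k\rho(k,l)\). Also,
\(\kappa_\sigma\leq\kappa_0\) if \(s\leq1\), and
\(\kappa_\sigma\leq R^{s-1}\chi_{(0,R)}\) if \(s>1\). Hence
\begin{equation}
\label{eq:crude}
V(\sigma,k)\lesssim_sR^s\rho(k,l).
\end{equation}

Let \(\vartheta>0\). If \(\tau>2\vartheta\) and
\(\vartheta\leq r\leq2\vartheta\), then
\(\kappa_\sigma(\tau)\leq\kappa_{\sigma+\vartheta}(\tau-r)\), because
\(r+[\sigma,2\sigma]\subset[\sigma+\vartheta,2\sigma+2\vartheta]\).
Average this over \(r\), and note that \(T_\vartheta M_\vartheta\) is the
mean of \(T_r\) over \([\vartheta,2\vartheta]\). For \(h\geq0\), we get
\begin{equation}
\label{eq:splitting}
U_\sigma h\leq\int_0^{2\vartheta}\kappa_\sigma(\tau)T_\tau h\,d\tau
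+U_{\sigma+\vartheta}T_\vartheta M_\vartheta h .
\end{equation}
For \(\vartheta=0\) this is an identity. Since
\(\kappa_\sigma(\tau)\lesssim_s(\sigma+\tau/2)^{s-1}\),
\[
\int_0^{2\vartheta}\kappa_\sigma(\tau)\,d\tau
\leq C_s\bigl((\sigma+\vartheta)^s-\sigma^s\bigr).
\]
Take \(\vartheta=\theta_k\), pair \eqref{eq:splitting} with \(G\), and
apply Lemma~\ref{lem:step} with \(\psi=U_{\sigma+\theta_k}'G\). The
result is
\[
V(\sigma,k)\leq C_s\bigl((\sigma+\theta_k)^s-\sigma^s\bigr)\rho(k,l)
+\EE_kV(\sigma+\theta_k,Z_1).
\]
There is no constant in front of the last term, so we may iterate:
\[
V(0,k)\leq C_s\,\EE_k\sum_{i<n}(S_{i+1}^s-S_i^s)\rho(Z_i,l)
+\EE_kV(S_n,Z_n).
\]
Since \(Z_n\to+\infty\), the last term tends to zero by
\eqref{eq:crude} and bounded convergence. By \eqref{eq:last-exit},
\(V(0,k)\leq C_s\EE_kS_\zeta^s\). Letting \(R\to\infty\) proves
\eqref{eq:two-set}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
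\section{The reduction principles}
\label{sec:reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a profile \(w\) and r.i. spaces \(X\), \(Y\), write
\[
[w^s]_{X,Y}=\sup_{\|f\|_X\leq1}\|w^sf^*\|_Y .
\]
Call a function on \((0,m)\) a \emph{step function} if it is constant on
each \(J_k\). A step function satisfies \(|f(t)|\leq f^*(t/2)\), and for
every \(f\) there is a step function between \(f^*\) and
\(f^*(\cdot/2)\). Hence \([w^s]_{X,Y}\) is equivalent to the norm of
multiplication by \(w^s\) on step functions. Dilations, and averaging
over the intervals \(J_k\), are bounded on every r.i. space. It follows
that
\begin{equation}
\label{eq:multiplier}
[w^s]_{X,Y}\simeq[w^s]_{Y',X'},\qquad\text{and}\qquad
[w^s]_{X,Y}\lesssim[\widetilde w^s]_{X,Y}\quad\text{if }
w\preccurlyeq\widetilde w .
\end{equation}

\begin{theorem}[Reduction for an individual generator]
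\label{thm:individual}
Let \(L\) be a Markov generator with escape profile \(\theta\), let
\(s>0\), and let \(X\), \(Y\) be r.i. spaces. Then
\begin{equation}
\label{eq:necessity}
[\theta^s]_{X,Y}\lesssim_s\|L^{-s}\|_{X\to Y}.
\end{equation}
If \(\overline\alpha_X<1\) and \(\underline\alpha_Y>0\), then also
\begin{equation}
\label{eq:sufficiency}
\|L^{-s}\|_{X\to Y}\lesssim_s
\|\cP\|_{X\to X}^N\,\|\cP\|_{Y'\to Y'}^N\,[\theta^s]_{X,Y}.
\end{equation}
If \(L\) is symmetric, \(\theta\) may be replaced by the capacitary
profile \(\gamma\) in both estimates.
\end{theorem}

\begin{proof}
For each \(k\) with \(\theta_k>0\), choose \(0<\tau_k<\theta_k\). By
Definition~\ref{def:profile}, there is \(h_k\in\cK_{2^k}\) with
\((M_{\tau_k}h_k)^{**}(2^k)>1/3\). Since \(M_{\tau_k}h_k\leq1\) and
\(\frac18+\frac16<\frac13\), the set
\(E_k=\{M_{\tau_k}h_k>1/6\}\) has measure greater than \(2^{k-3}\). On
this set \(\int_{\tau_k/12}^{\tau_k}T_rh_k\,dr\geq\tau_k/12\), and
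therefore
\[
L^{-s}h_k\geq c_s\tau_k^s\,\chi_{E_k}.
\]
If \(\theta_k=0\), put \(\tau_k=0\) and \(h_k=0\). Given \(f\in\cD\),
define
\[
F=\sup_{k\in I}f(2^{k-1})\,h_k .
\]
For \(0<t<m\), we have
\(F\leq f(t)+\sum_{2^{k-1}\leq t}f(2^{k-1})h_k\), whence
\[
\int_0^tF^*\leq tf(t)+\sum_{2^{k-1}\leq t}2^kf(2^{k-1})\leq5\int_0^tf .
\]
Thus \(\|F\|_X\leq5\|f\|_X\). By positivity,
\(L^{-s}F\geq c_s\tau_k^sf(2^{k-1})\) on \(E_k\) for all \(k\)
simultaneously, whatever the relative position of these sets. So
\[
(L^{-s}F)^*(t/8)\geq c_s\tau_k^sf(t),\qquad t\in J_k,\quad k\in I .
\]
Take norms in \(Y\) and let \(\tau_k\uparrow\theta_k\). The Fatou
property gives \eqref{eq:necessity}.

For \eqref{eq:sufficiency} we may assume that
\([\theta^s]_{X,Y}<\infty\), so that \(\theta\) is finite.
Theorem~\ref{thm:rearrangement}, Lemma~\ref{lem:forms}(iii) and monotone
convergence give, for all \(F\geq0\) and \(g\in\cD\),
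\begin{equation}
\label{eq:PN}
\int_0^m(L^{-s}F)^*g\,dt\lesssim_s\int_0^m\theta^s\,\cP^NF^*\,\cP^Ng\,dt .
\end{equation}
Since \(\cP^NF^*\) is nonincreasing, the right-hand side is at most
\([\theta^s]_{X,Y}\|\cP^NF^*\|_X\|\cP^Ng\|_{Y'}\). This proves
\eqref{eq:sufficiency}. The last assertion follows from
Proposition~\ref{prop:capacity} and \eqref{eq:multiplier}.
\end{proof}

The theorem identifies the optimal target whenever the corresponding
weighted Hardy inequality holds.

\begin{corollary}
\label{cor:target}
Let \(\overline\alpha_X<1\) and \(\|g\|_E=\|\theta^sg^{**}\|_{X'}\).
Assume that \(\|\chi_1\|_E<\infty\) and that
\(\|g\|_E\lesssim\|\theta^sg^*\|_{X'}\). Then \(E'\) is the least r.i.
space \(Y\) such that \(L^{-s}:X\to Y\).
\end{corollary}

\begin{proof}
The profile \(\theta\) is not identically zero: if
\(2^{k-1}<\mu(A)\leq2^k\), the choice \(h=g=\chi_A\) shows that
\(\theta_k>0\). Hence \(E\) is an r.i. space. The hypothesis, applied to
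\(g^{**}\), shows that \(\cP\) is bounded on \(E\), that is,
\(\underline\alpha_{E'}>0\). By \eqref{eq:multiplier},
\([\theta^s]_{X,Y}<\infty\) if and only if \(Y'\hookrightarrow E\), or
equivalently \(E'\hookrightarrow Y\). Apply \eqref{eq:sufficiency} with
\(Y=E'\), and \eqref{eq:necessity} with \(Y\) arbitrary.
\end{proof}

\subsection{Limiting spaces and the extremal generator}

Let \(w\) be a profile with \(0<w_k<\infty\) for \(k\in I\). Give the
point \(k\in I\) the mass \(2^{k-1}\), so that \(I\) has total mass
\(m\), and consider
\[
\cE_w(u)=\sum_{k\in I}c_k(u_{k+1}-u_k)^2,\qquad c_k=\frac{2^k}{3w_k},
\]
with the convention \(u_1=0\) if \(m=1\). On the set of all \(u\in L^2\)
for which the sum converges, this is a Dirichlet form. Let \(L_w\) be its
generator.

\begin{theorem}[Reduction for a prescribed profile]
\label{thm:class}
Let \(w\) be as above, let \(s>0\), and let \(X\), \(Y\) be arbitrary
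r.i. spaces. The escape profile of \(L_w\) satisfies \(\theta\asymp w\),
and the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(L^{-s}:X\to Y\) for every Markov generator, on any space of total
mass \(m\), whose escape profile satisfies \(\theta\preccurlyeq w\);
\item \(L_w^{-s}:X\to Y\);
\item for all \(f,g\in\cD\),
\begin{gather*}
\|H_{s,w}f\|_Y\lesssim\|f\|_X,\qquad
\|H_{s,w}g\|_{X'}\lesssim\|g\|_{Y'},\\
\int_0^mw^s\,(f^{**}-f^*)(g^{**}-g^*)\,dt\lesssim\|f\|_X\|g\|_{Y'} .
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(\eta_k\) be the characteristic function of \(\{j\in I:j\leq k\}\).
For \(k\in I\) it competes for \(\capa(2^k)\), so \(\gamma_k\geq3w_k\).
Any competitor equals \(1\) at some \(j\geq k\), and vanishes at every
\(j\geq k+3\). By the Cauchy--Schwarz inequality,
\(\gamma_k\leq3(w_k+w_{k+1}+w_{k+2})\). Proposition~\ref{prop:capacity}
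gives \(\theta\asymp w\). In particular, (i) implies (ii).

Since \(H_{s,w}\) takes \(\cD\) to nonincreasing functions, (iii) says
precisely that \(B_w(f,g)\lesssim\|f\|_X\|g\|_{Y'}\). Thus (iii) implies
(i), by Theorem~\ref{thm:rearrangement} and Lemma~\ref{lem:forms}(ii).

To prove that (ii) implies (iii), we first show that
\begin{equation}
\label{eq:model}
\langle L_w^{-s}\eta_l,\eta_k\rangle\gtrsim_sD_w(k,l),\qquad k,l\in I .
\end{equation}
The computation is an instance of Siegmund's duality \cite{Siegmund}. Fix
\(l\in I\), and put \(u(\tau)=e^{-\tau L_w}\eta_l\) and
\(V_k(\tau)=2^{-k}\langle u(\tau),\eta_k\rangle\) for \(k\in\mathbb Z\).
Then \(V_k\geq0\) and \(V_k(0)=\rho(k,l)\). For \(k\in I\) we have
\[
\frac d{d\tau}\langle u,\eta_k\rangle=-\cE_w(u,\eta_k)=c_k(u_{k+1}-u_k),
\]
where \(u_k=2V_k-V_{k-1}\) and \(u_{k+1}=2V_{k+1}-V_k\). Therefore
\[
w_k\,\frac{dV_k}{d\tau}=\frac13V_{k-1}+\frac23V_{k+1}-V_k .
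\]
This also holds for \(k\notin I\), where both sides vanish. Let
\(e_0,e_1,\dots\) be independent exponential variables of mean one,
independent of the walk. The integrated form of the equation is
\[
V_k(\tau)=\rho(k,l)\,\PP(w_ke_0>\tau)
+\EE_k\bigl[V_{Z_1}(\tau-w_ke_0);\ w_ke_0\leq\tau\bigr].
\]
Put \(\widetilde S_n=\sum_{i<n}w_{Z_i}e_i\). Iterating, and discarding
the nonnegative remainder, we find
\[
V_k(\tau)\geq\sum_{n\geq0}
\EE_k\bigl[\rho(Z_n,l);\ \widetilde S_n\leq\tau<\widetilde S_{n+1}\bigr].
\]
Integrate against \(s\tau^{s-1}\,d\tau\) and argue as in
\eqref{eq:last-exit}. This gives
\[
\Gamma(s+1)\,\langle L_w^{-s}\eta_l,\eta_k\rangle
\geq2^k\,\EE_k\widetilde S_\zeta^{\,s}.
\]
Conditionally on the walk, \(\widetilde S_\zeta\) has mean \(S_\zeta\)
and second moment at most \(2S_\zeta^2\). By the Paley--Zygmund
inequality, \(\widetilde S_\zeta\geq S_\zeta/2\) with conditional
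probability at least \(1/8\). Now \eqref{eq:model} follows from
Lemma~\ref{lem:moment}.

Given \(f\in\cD\) and \(0<\lambda<\|f\|_\infty\), let \(2^{k(\lambda)}\)
be the largest power of two not exceeding \(|\{f>\lambda\}|\), and put
\(F=\int\eta_{k(\lambda)}\,d\lambda\). Then \(F^*\leq f\) a.e. Define
\(G\) from \(g\in\cD\) in the same way. By Lemma~\ref{lem:forms}(i) and
\eqref{eq:model},
\[
B_w(f,g)\lesssim_s\langle L_w^{-s}F,G\rangle
\leq\|L_w^{-s}\|_{X\to Y}\,\|f\|_X\|g\|_{Y'} .\qedhere
\]
\end{proof}

\begin{remark}
For integer \(s\), the operator \(H_{s,w}\) has the form of the operator
of \cite{CPS}, with \(t/w(t)\) in place of the isoperimetric function.
The other two conditions in \textup{(iii)} have no counterpart in that
theory. For \(s=1\) and the logarithmic profile, \(H_{s,w}\) and its
adjoint correspond to the two halves of the Calder\'on type operator of
\cite{CMP}.
\end{remark}

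The next result explains why two different principles are needed.

\begin{proposition}
\label{prop:sharp}
Let \(X\) be any r.i. space with \(\overline\alpha_X=1\) or
\(\underline\alpha_X=0\), and let \(s>0\). There are two symmetric Markov
generators with equivalent escape profiles such that \(L^{-s}:X\to X\)
holds for one and fails for the other.
\end{proposition}

\begin{proof}
Let \(w_k=1\) for \(k\in I\). The generator \(L=\mathrm{Id}\) on
\((0,m)\) has a constant escape profile, and \(L^{-s}=\mathrm{Id}\) is
bounded on \(X\). Suppose that \(L_w^{-s}\) is bounded on \(X\). By
Theorem~\ref{thm:class}, \(H_{s,w}\) is bounded on \(\cD\) for the norms
of \(X\) and of \(X'\). But
\[
H_{s,w}f(t)\geq(\log R)^sf(Rt),\qquad R>1,\quad f\in\cD .
\]
So, for large \(R\), the dilation \(f\mapsto f(R\,\cdot)\) has norm less
than one on both spaces. This means that \(\underline\alpha_X>0\) and
\(\overline\alpha_X<1\), a contradiction.
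\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oscillation classes and the optimal Banach exterior}
\label{sec:oscillation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section \(m=1\), and \(\varphi\) is admissible in the sense of
\cite{Martin}. This means that \(\varphi\) is increasing and concave on
\([0,1]\), \(\varphi(0)=0\), \(\varphi(1)=1\), and
\[
\int_0^t\varphi(r)\,\frac{dr}r\lesssim\varphi(t),\qquad
\int_t^1\frac{dr}{r\varphi(r)}\lesssim\frac1{\varphi(t)} .
\]
The first condition implies, as is well known, that for some
\(\varepsilon>0\),
\begin{equation}
\label{eq:geometric}
\varphi(r)\lesssim(r/t)^\varepsilon\varphi(t),\qquad0<r\leq t\leq1 .
\end{equation}
The oscillation class \(\mathcal O_\varphi(X)\) and the space \(Y_X\) are
defined by the functionals
\[
\mathcal N_{\varphi,X}(u)=\Bigl\|\frac{u^{**}-u^*}\varphi\Bigr\|_X+\|u\|_1,
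\qquad\|g\|_{Y_X}=\|\varphi g^{**}\|_{X'} .
\]
Mart\'{\i}n \cite{Martin} proved that, if \(X\) contains the Lorentz
space \(\Lambda_\varphi\), then \(Y_X'\) is the least r.i. space
containing \(\mathcal O_\varphi(X)\), and that
\(Y_X'\simeq\mathcal O_\varphi(X_+)\). Here \(X_+\) is the least
interpolation space for \((L^1,\Lambda_\varphi)\) which contains \(X\).

Although the profile of a generator does not decide its limiting Banach
targets, it does decide its embeddings into oscillation classes.

\begin{theorem}[Oscillation inequalities]
\label{thm:oscillation}
Let \(L\) be a Markov generator on a probability space, and let
\(0<s\leq1\). The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\theta(t)^s\lesssim\varphi(t)\) for \(0<t<1\);
\item \(L^{-s}\) is bounded on \(L^1\), and \(u=L^{-s}f\) satisfies
\[
u^{**}(t)-u^*(t)\lesssim\varphi(t)f^{**}(t),\qquad0<t<1,\quad f\in L^1;
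\]
\item \(\mathcal N_{\varphi,X}(L^{-s}f)\lesssim\|f\|_X\) for every r.i.
space with \(\overline\alpha_X<1\);
\item \(\mathcal N_{\varphi,X}(L^{-s}f)\lesssim\|f\|_X\) for some r.i.
space \(X\).
\end{enumerate}
Moreover, for every \(s>0\) and every \(X\) with
\(\overline\alpha_X<1\), the space \(Y_X'\) is the least r.i. space \(Y\)
such that \(L^{-s}:X\to Y\) for all generators satisfying \textup{(i)}.
\end{theorem}

\begin{proof}
Write \(p_s(r)=r^{s-1}/\Gamma(s)\) for \(r>0\), and \(p_s(r)=0\) for
\(r\leq0\). For \(0<s\leq1\),
\begin{equation}
\label{eq:kernel}
\|p_s-p_s(\cdot-\tau)\|_{L^1(\mathbb R)}\leq2\tau^s/\Gamma(s+1).
\end{equation}

Assume (i). By \eqref{eq:PN} with \(g=1\),
\[
\|L^{-s}f\|_1\lesssim\int_0^1\varphi f^{**}\,dt\lesssim\|f\|_1 .
\]
Let \(u=L^{-s}f\). Since
\(u-T_\tau u=\int(p_s(r)-p_s(r-\tau))T_rf\,dr\), estimate
\eqref{eq:kernel} gives \((u-M_\tau u)^{**}\lesssim_s\tau^sf^{**}\). Take
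\(\tau=\theta_k\), and bound \((M_{\theta_k}u)^{**}(2^k)\) by
\eqref{eq:bathtub} and Lemma~\ref{lem:step} with \(\psi=|u|\). Then
\[
u^{**}(2^k)-\frac13u^{**}(2^{k-1})-\frac23u^{**}(2^{k+1})
\lesssim_s\theta_k^sf^{**}(2^k).
\]
The left-hand side equals \((a_k-a_{k+1})/3\), where \(a_k\) is the mean
of \(u^*\) over \(J_k\). For \(t\in J_k\), \(k\leq0\), we have
\(u^*(t)\geq a_{k+1}\). Hence
\[
t\bigl(u^{**}(t)-u^*(t)\bigr)\leq\int_0^{2^k}(u^*-a_{k+1})
=\sum_{j\leq k}2^j(a_j-a_{j+1})
\lesssim\sum_{j\leq k}\varphi(2^j)\int_0^{2^k}f^* .
\]
By \eqref{eq:geometric}, this proves (ii). Clearly (ii) implies (iii),
and (iii) implies (iv).

Assume (iv). Then \(L^{-s}:X\to L^1\), so \(\theta\) is finite by
\eqref{eq:necessity}, and we need only consider \(t=2^k\leq1/16\). Let
\(0<\tau<\theta_k\), and choose \(h\in\cK_t\) such that \(u=M_\tau h\)
satisfies \(u^{**}(t)>1/3\). For \(6t\leq r\leq12t\) we have
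\(u^*(r)\leq1/6\), and so
\[
r\bigl(u^{**}(r)-u^*(r)\bigr)\geq\int_0^t\bigl(u^*-u^*(r)\bigr)\geq t/6 .
\]
Thus \(\mathcal N_{\varphi,X}(u)\gtrsim\phi_X(t)/\varphi(t)\). On the
other hand, \(u=L^{-s}f\), where \(f=\tau^{-1}(h-T_\tau h)\) if \(s=1\),
and
\[
f=\frac1\tau\int_0^\infty\bigl(p_{1-s}(r)-p_{1-s}(r-\tau)\bigr)T_rh\,dr
\]
if \(s<1\). This follows from \(p_s*p_{1-s}=p_1\) and Fubini's theorem,
which applies because \(L^{-s}1\in L^1\). By \eqref{eq:kernel},
\(\|f\|_X\lesssim_s\tau^{-s}\phi_X(t)\). Therefore
\(\tau^s\lesssim\varphi(t)\), and (i) follows.

Now let \(s>0\) be arbitrary, and assume (i). By \eqref{eq:geometric},
\((\sum_{i\leq l}\theta_i)^s\lesssim\varphi(2^l)\). So, for
\(k\leq l\leq0\),
\[
D_\theta(k,l)\lesssim\sum_{j=l}^02^{k+l-j}\varphi(2^j)
\lesssim\int_0^1\varphi\,\cP\chi_{2^k}\,\cP\chi_{2^l}\,dt .
\]
Consequently,
\(B_\theta(f,g)\lesssim\int_0^1\varphi f^{**}g^{**}\lesssim
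\|f\|_X\|g\|_{Y_X}\), and Theorem~\ref{thm:rearrangement} gives
\(L^{-s}:X\to Y_X'\).

Conversely, let \(w_k=\varphi(2^k)^{1/s}\) for \(k\leq0\). Then \(L_w\)
satisfies (i). Suppose that \(L_w^{-s}:X\to Y\), and put
\(Q_\varphi f(t)=\int_t^1\varphi(r)f(r)\,dr/r\). Since
\(W(t/2,y)^s\gtrsim\varphi(y)\gtrsim Q_\varphi\chi_y(t)\) for
\(t\leq y\leq1\), we have \(Q_\varphi f(t)\lesssim H_{s,w}f(t/2)\) on
\(\cD\). By Theorem~\ref{thm:class},
\(\|Q_\varphi f^*\|_Y\lesssim\|f\|_X\). As \(\varphi(r)/r\) is
nonincreasing, the Hardy--Littlewood inequality gives, for every
\(f\geq0\),
\[
Q_\varphi f(t)\leq\varphi(t)f^{**}(t)+Q_\varphi f^*(t)
\lesssim Q_\varphi(f^{**})(t/2).
\]
Hence \(Q_\varphi:X\to Y\). Its adjoint takes \(g^*\) to
\(\varphi g^{**}\), so \(Y'\hookrightarrow Y_X\) and
\(Y_X'\hookrightarrow Y\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
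\label{sec:applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Lorentz scale}

\begin{theorem}
\label{thm:lorentz}
Let \(L\) be a Markov generator, \(s>0\), \(1<p,q<\infty\) and
\(1\leq a,b\leq\infty\). Then \(L^{-s}:L^{p,a}\to L^{q,b}\) if and only
if
\[
\bigl(2^{k(1/q-1/p)}\,\theta_k^s\bigr)_{k\in I}\in\ell^r,
\qquad\frac1r=\Bigl(\frac1b-\frac1a\Bigr)_+ .
\]
In particular, \(L^{-s}:L^p\to L^q\) is equivalent to
\(\theta(t)^s\lesssim t^{1/p-1/q}\) when \(p\leq q\), and to
\(\theta^s\in L^{pq/(p-q)}(0,m)\) when \(q<p\).
\end{theorem}

\begin{proof}
A step function with values \(f_k\) satisfies
\(|f_k|\leq f^*(2^{k-2})\) and \(f^*(2^k)\leq\sum_{j>k}|f_j|\). Hence
\(\|f\|_{L^{p,a}}\simeq\|(2^{k/p}f_k)\|_{\ell^a}\). So
\([\theta^s]_{L^{p,a},L^{q,b}}\) is equivalent to the norm of a diagonal
operator from \(\ell^a\) to \(\ell^b\), and
Theorem~\ref{thm:individual} applies.
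\end{proof}

For symmetric \(L\) and \(p<q\), this recovers the fact, known from
Varopoulos' theory \cite{Varopoulos,VSC}, that the embedding depends only
on \((1/p-1/q)/s\). The theorem shows that the same is true for every
Markov generator and all \(1<p,q<\infty\), since for \(q<p\) the
condition reads \(\int_0^m\theta^{\,s/(1/q-1/p)}\,dt<\infty\).

\subsection{Comparable forms and arbitrary domains}

\begin{corollary}
\label{cor:stability}
Let \(L_0\) be the generator of a symmetric Dirichlet form
\((\cE,\mathcal F)\). Let \(L\) be a Markov generator on the same space,
whose domain lies in \(\mathcal F\) and which satisfies
\(\cE(u)\lesssim\langle Lu,u\rangle\). If \(s>0\),
\(\overline\alpha_X<1\) and \(\underline\alpha_Y>0\), then
\[
L_0^{-s}:X\to Y\quad\Longrightarrow\quad L^{-s}:X\to Y .
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:capacity}, applied to a multiple of \(\cE\), shows
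that the escape profile of \(L\) is dominated by that of \(L_0\). Use
\eqref{eq:multiplier} and Theorem~\ref{thm:individual}.
\end{proof}

For example, let \(\Omega\subset\mathbb R^n\) be any open set, with
Lebesgue measure normalized if it is finite. Let
\(L=\mathrm{Id}-\operatorname{div}(A\nabla)\), with Neumann conditions,
where \(A\) is symmetric, bounded, measurable and uniformly elliptic. For
\(s\), \(X\), \(Y\) as in the corollary,
\[
L^{-s}:X\to Y\quad\Longleftrightarrow\quad
\|\gamma^sf^*\|_Y\lesssim\|f\|_X ,
\]
where \(\gamma\) is the capacitary profile of the form
\(\int_\Omega(|\nabla v|^2+v^2)\) on \(W^{1,2}(\Omega)\). The answer does
not depend on \(A\), although the domain of \(L^s\) in general does. It
is valid also on the domains of Nikod\'ym type mentioned in \cite{CPS},
where the isoperimetric condition is not necessary.

\subsection{The logarithmic scale}

Let \(m=1\) and \(\ell(t)=1+\log(1/t)\).

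\begin{proposition}
\label{prop:log}
For a Markov generator \(L\) and \(\beta>0\), the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\theta\lesssim\ell^{-\beta}\) on \((0,1)\);
\item \(\|\ell^{\beta s}(L^{-s}f)^{**}\|_X\lesssim\|f\|_X\) for all
\(s>0\) and all \(X\) with
\(0<\underline\alpha_X\leq\overline\alpha_X<1\);
\item \(L^{-s}:L^p\to L^p(\log L)^{\beta sp}\) for some \(s>0\) and some
\(1\leq p<\infty\).
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and apply \eqref{eq:PN} with \(g=\chi_t\). Since
\(\ell(t)/\ell(tx)\leq1+|\log x|\), we get for every \(\varepsilon>0\)
\[
\ell(t)^{\beta s}(L^{-s}f)^{**}(t)\lesssim
\int_0^{1/t}\min\{x^{-\varepsilon},x^{\varepsilon-1}\}\,\cP^Nf^*(tx)\,dx .
\]
If \(\varepsilon<\min\{\underline\alpha_X,1-\overline\alpha_X\}\),
Minkowski's inequality gives (ii). The choice \(X=L^2\) shows that (ii)
implies (iii). Finally, assume (iii). The target has fundamental function
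equivalent to \(t^{1/p}\ell(t)^{\beta s}\), so testing
\eqref{eq:necessity} on \(\chi_{2^k}\) gives (i).
\end{proof}

\begin{remark}
Let \(L=\mathrm{Id}+L_0\), with \(L_0\) symmetric. For \(\beta=1\),
\(s=1/2\) and \(p=2\), condition \textup{(iii)} is the defective
logarithmic Sobolev inequality. That a logarithmic Sobolev inequality
implies estimates of the form \textup{(ii)} in the scale
\(L^p(\log L)^r\) is the theorem of Bakry and Meyer \cite{BM}. The
proposition extends it to all r.i. spaces with nontrivial indices, and
shows that the \(L^p\) estimate for any one \(p\) and \(s\) gives the
defective inequality back.
\end{remark}

\subsection{Infinite groups}

Let \(\Omega\) be a countably infinite group with counting measure, let
\(\nu\) be a symmetric probability measure on it, and put
\(Lf=f-f*\nu\). The spectral profile is
\[
\Lambda(t)=\inf\bigl\{\langle Lu,u\rangle:\ \|u\|_2=1,\
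\#\operatorname{supp}u\leq t\bigr\},
\]
with \(\Lambda(t)=\infty\) for \(t<1\).

\begin{proposition}
Let \(s>0\), \(\overline\alpha_X<1\) and \(\underline\alpha_Y>0\). Then
\[
L^{-s}:X\to Y\quad\Longleftrightarrow\quad
\|\Lambda^{-s}f^*\|_Y\lesssim\|f\|_X .
\]
\end{proposition}

\begin{proof}
Since \(\Lambda\) is monotone, by Theorem~\ref{thm:individual} it is
enough to show that \(\theta\asymp(1/\Lambda(2^k))_k\). Clearly
\(\gamma_k\leq1/\Lambda(2^{k+1})\), which gives one direction.

For the other, we first note that \(\theta_k\leq\theta_{k+1}\). Indeed,
if \(\tau<\theta_k\), there are finitely supported \(h,g\in\cK_{2^k}\)
with \(\langle M_\tau h,g\rangle>2^k/3\). As the group is infinite, some
left translation takes them to functions \(\widetilde h,\widetilde g\)
with \(h\widetilde h=g\widetilde g=0\). Then \(h+\widetilde h\) and
\(g+\widetilde g\) lie in \(\cK_{2^{k+1}}\), and
\(\langle M_\tau(h+\widetilde h),g+\widetilde g\rangle>2^{k+1}/3\).

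Now let \(u\geq0\) be supported on at most \(2^k\) points. In the
notation of \eqref{eq:slice}, \(u=\sum_{j<k}d_jv_j\). The \(v_j\) are
nondecreasing functions of \(u\), so
\(\sum_jd_j^2\,\cE(v_j)\leq\cE(u)\). By the discrete Hardy inequality and
the bound \(\gamma_j\leq3\theta_{j+1}\leq3\theta_k\),
\[
\|u\|_2^2\leq\sum_{i<k}2^i\Bigl(\sum_{j\geq i}d_j\Bigr)^2
\lesssim\sum_{j<k}2^jd_j^2\lesssim\theta_k\,\cE(u)
\]
whenever \(\theta_k<\infty\). Since \(\cE(|u|)\leq\cE(u)\), this shows
that \(1/\Lambda(2^k)\lesssim\theta_k\).
\end{proof}

\end{document}
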